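\documentclass[12pt]{amsart}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{conjecture}{Conjecture}[section]
\numberwithin{equation}{section}

\newcommand{\ddbar}{\sqrt{-1}\partial\bar\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[A short proof of convergence of the Chern-Ricci flow]
{A short proof of Gromov-Hausdorff convergence for the Chern-Ricci flow on Hermitian minimal models of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

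\begin{abstract}
Consider the Chern-Ricci flow on a compact complex manifold with nef and big canonical bundle, starting from a Hermitian metric that is K\"ahler near the null locus. We give short proofs of Sun's diameter, volume non-collapsing and Gromov-Hausdorff convergence theorems for this flow, and we show that the convergence does not require the manifold to be K\"ahler. The proofs rest on one family of bounded barrier functions, obtained by solving Monge-Amp\`ere equations on projective space. One integration by parts turns the barriers into a uniform Sobolev inequality, and the maximum principle turns them into a sharp lower bound for distances. Green's functions, Perelman's reduced length and scalar curvature bounds are not needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the analytic Minimal Model Program of Song and Tian \cite{ST12,ST17}, the K\"ahler-Ricci flow is expected to carry a minimal model to its canonical model as a metric space. Smooth convergence away from a subvariety does not suffice for this. One must also show that the region where the metrics degenerate neither grows long necks nor provides shortcuts.

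The first question is about diameters. For K\"ahler metrics, Guo, Phong, Song and Sturm \cite{GPSS24,GPSS23} answered it in great generality: without any Ricci curvature bound, they derived diameter, volume and Sobolev estimates from estimates for Green's functions. See \cite{GT25,Vu26,ZZ26} for further developments.

On a Hermitian manifold $(X,\omega_0)$, the corresponding evolution is the Chern-Ricci flow \cite{TW15}
\begin{equation}\label{eq:CRF}
\frac{\partial}{\partial s}\omega(s)=-\Ric^C(\omega(s)),\qquad \omega(0)=\omega_0,
\end{equation}
where $\Ric^C(\omega)=-\ddbar\log\omega^n$. Suppose that $K_X$ is nef and big. Its null locus $E=\operatorname{Null}(K_X)$ is the union of the positive-dimensional irreducible subvarieties $V$ with $K_X^{\dim V}\cdot V=0$. Gill \cite{Gill13} showed that $\omega(s)/s$ converges smoothly on $X\setminus E$ to a K\"ahler-Einstein metric $\omega_{KE}$. Tosatti and Weinkove predicted the global behavior.

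\begin{conjecture}[{\cite[Conjecture 4.1]{TW22}}]\label{conj}
Let $X$ be a compact connected complex $n$-manifold whose canonical bundle is nef and big, and let $\omega(s)$ solve \eqref{eq:CRF}. As $s\to\infty$, the spaces $(X,\omega(s)/s)$ have bounded diameter and converge in the Gromov-Hausdorff sense to a compact space, namely the metric completion $\overline{(X\setminus E,\omega_{KE})}$.
\end{conjecture}

For K\"ahler $\omega_0$ this is a theorem of Wang \cite{Wang18}, which followed the partial results in \cite{GSW16,TZ16,Guo17}. Sun proved it for all Hermitian metrics on surfaces \cite{Sun26b}. In arbitrary dimension he treated metrics that are K\"ahler near $E$ \cite{Sun26a}. The purpose of this paper is to give a short proof of the two main results of \cite{Sun26a}. The first is the following, in which the exponent may be any number greater than $2n$.

\begin{theorem}\label{thm:main}
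In the situation of Conjecture \ref{conj}, suppose that $d\omega_0=0$ on some open neighborhood $U$ of $E$. Fix $\alpha>2n$. There are constants $c,C>0$ such that:
\begin{enumerate}
\item $\diam(X,\omega(s)/s)\le C$ for all $s\ge2$;
\item for all $s>0$, $x\in X$ and $0<r\le1$,
\[
\Vol_{\omega(s)/s}\big(B_{\omega(s)/s}(x,r)\big)\ge cr^\alpha;
\]
\item every sequence $s_i\to\infty$ has a subsequence along which $(X,\omega(s_i)/s_i)$ converges in the Gromov-Hausdorff sense to a compact metric space.
\end{enumerate}
\end{theorem}

The proof in \cite{Sun26a} establishes $L^1$, lower, $L^{1+\varepsilon}$ and gradient bounds for the Green's functions, controlling torsion terms at each stage. Ours starts from the following statement. If $f\ge0$ has $L^q$ norm at most one, where $q>n$, then the Chern Laplacian of the normalized flow admits a function $v$ with
\begin{equation}\label{eq:introbarrier}
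|v|\le C,\qquad \Delta v\ge f-C.
\end{equation}
Multiplying by $\eta^2e^v$ and integrating by parts bounds $\int f\eta^2$ by the squared $W^{1,2}$ norm of $\eta$. By duality this is a Sobolev inequality, and Theorem \ref{thm:main} follows. The torsion enters once, when a square is completed.

As in \cite{GPS24,GPSS24,Sun26a}, the function $v$ is the difference between an auxiliary Monge-Amp\`ere potential and the potential of the metric. This use of auxiliary equations goes back to Chen-Cheng \cite{CC21} and Guo-Phong-Tong \cite{GPT23}. The integration by parts is a form of Barta's classical argument \cite{Bar37}. We solve the auxiliary equation on $\PP^n$, so we need no theory of degenerate or Hermitian Monge-Amp\`ere equations.

The second result identifies the limit.

\begin{theorem}\label{thm:limit}
Under the hypotheses of Theorem \ref{thm:main}, the space $\overline{(X\setminus E,\omega_{KE})}$ is compact, and $(X,\omega(s)/s)$ converges to it in the Gromov-Hausdorff sense as $s\to\infty$. If $X$ is K\"ahler, the limit is homeomorphic to the canonical model $X_{can}$.
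\end{theorem}

\begin{remark}
The last sentence is a theorem of Song \cite{Song14} about $\omega_{KE}$ alone, and we quote it, as does \cite{Sun26a}. The convergence is proved in \cite{Sun26a} only for K\"ahler $X$. Theorem \ref{thm:limit} also covers non-K\"ahler manifolds such as the threefolds of \cite[Example 1.2]{Sun26a}. We do not address Conjecture \ref{conj} without the hypothesis on $\omega_0$.
\end{remark}

The difficulty in Theorem \ref{thm:limit} is to bound distances along the flow from below. For the K\"ahler-Ricci flow, Wang's proof and a later one by Jian and Song (see \cite[Section 1]{Sun26a}) use compactness theories for Ricci flows. Lee, Tosatti and Zhang \cite{LTZ26} use Perelman's reduced volume to show that most $\mathcal L$-geodesics nearly avoid the singular set, and \cite{Sun26a} extends their method to the Chern-Ricci flow. Fong and Liu \cite{FL26} instead lift Lipschitz functions from the limit space with almost the same Lipschitz constant, drawing on the RCD structure of that space. The papers \cite{LTZ26,FL26} also treat collapsing K\"ahler-Ricci flows, which we do not consider.

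We share with \cite{FL26} the strategy of lifting Lipschitz functions, but we need no structure theory for the limit. From \eqref{eq:introbarrier} we construct cutoff functions $\xi$ satisfying $|\nabla\xi|\le\Delta b+\varepsilon$ with $0\le b\le\varepsilon$. We cut off a $1$-Lipschitz function by $\xi$ and use the result as the source in a damped heat equation. In the usual Bochner estimate along a super Ricci flow (see for instance \cite{MT10}), the function $b$ absorbs the error caused by the cutoff. The maximum principle then gives the sharp gradient bound.

Section \ref{sec:prelim} states the results we quote and fixes notation. Section \ref{sec:barrier} constructs the barriers, and Section \ref{sec:diam} proves Theorem \ref{thm:main}. Section \ref{sec:reduction} reduces Theorem \ref{thm:limit} to a distance estimate, which is proved in Sections \ref{sec:cutoff} and \ref{sec:end}. No result of \cite{Sun26a} is used.

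\section{Preliminaries on the Chern-Ricci flow}\label{sec:prelim}

We work with the normalized metrics $\omega_t=e^{-t}\omega(e^t-1)$, which satisfy
\begin{equation}\label{eq:NCRF}
\partial_t\omega_t=-\Ric^C(\omega_t)-\omega_t.
\end{equation}
Let $g_t=\omega_t(\cdot,J\cdot)$ be the Riemannian metric, $d_t$ its distance and $\Delta_{g_t}$ its Laplace-Beltrami operator. Gradients and their norms are Riemannian. We also write $\Delta_{\omega_t}=\tr_{\omega_t}\ddbar$, which equals $\frac12\Delta_{g_t}$ wherever $\omega_t$ is K\"ahler. The letters $c,C$ denote positive constants independent of $t$.

\subsection{Quoted results}
The set $E$ is a proper analytic subset of $X$ by \cite{CT15}. Apart from Song's theorem, we rely on the following three results.

\begin{theorem}[{Gill \cite[Theorems 1.1 and 1.2]{Gill13}}]\label{thm:gill}
For every Hermitian metric $\omega_0$, the flow \eqref{eq:NCRF} exists for all $t\ge0$. It converges in $C^\infty_{loc}(X\setminus E)$ to a K\"ahler metric $\omega_\infty=\omega_{KE}$, independent of $\omega_0$, with $\Ric^C(\omega_\infty)=-\omega_\infty$.
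\end{theorem}

\begin{theorem}[Yau \cite{Yau78}, Ko{\l}odziej \cite{Kol98}]\label{thm:YK}
Let $\beta$ be a K\"ahler form on $\PP^n$ and let $r>1$. If $G>0$ is smooth and $\int G\beta^n=\int\beta^n$, there is a smooth $w$ with
\[
\beta+\ddbar w>0,\qquad(\beta+\ddbar w)^n=G\beta^n,\qquad |w|\le C,
\]
where $C$ depends only on $\beta$, $r$ and an upper bound for $\|G\|_{L^r(\beta^n)}$.
\end{theorem}

\begin{theorem}[Base point freeness]\label{thm:bpf}
If $K_X$ is nef and big, then $mK_X$ is globally generated for some $m\ge1$.
\end{theorem}

This is standard for projective $X$. In general $X$ is Moishezon, so there is a modification $\pi:X'\to X$ with $X'$ smooth and projective. The section ring of $\pi^*K_X$ is the canonical ring of $X'$, which is finitely generated \cite{BCHM10}. A nef and big line bundle with finitely generated section ring is semiample \cite[Theorem 2.3.15]{Laz04}. Since the sections of $m\pi^*K_X$ are pulled back from $X$, the bundle $K_X$ is semiample too.

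\subsection{A map to projective space}
Choose $n+1$ general sections $s_0,\dots,s_n$ of $mK_X$. They have no common zero, so they define a holomorphic map $F:X\to\PP^n$ and a smooth volume form $\Omega=(\sum|s_j|^2)^{1/m}$. Put
\[
\beta=\tfrac1m\ddbar\log|z|^2,\qquad \chi=F^*\beta=\ddbar\log\Omega\ge0,\qquad \mathcal J=\chi^n/\Omega.
\]
Since $K_X^n>0$, the function $\mathcal J$ is not identically zero. Locally it is a positive smooth multiple of $|\det dF|^2$, so $\mathcal J^{-\delta}$ is integrable for small $\delta>0$.

The analytic set $F(E\cup\{\mathcal J=0\})$ has dimension less than $n$. Choose a nonzero homogeneous polynomial $P$ of degree $\ell\ge1$ vanishing on it, and set
\[
\Sigma=F^{-1}(\{P=0\})\supset E,\qquad M=X\setminus\Sigma,\qquad \psi=\frac1{m\ell}F^*\log\frac{|P(z)|^2}{|z|^{2\ell}}.
\]
The closed set $\Sigma$ has measure zero. The map $F:M\to\PP^n\setminus\{P=0\}$ is a proper local biholomorphism, hence a finite covering. After scaling $P$,
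\begin{equation}\label{eq:psi}
\psi\le0,\qquad \ddbar\psi=-\chi\ \text{ on }M,\qquad \psi\to-\infty\ \text{ along }\Sigma.
\end{equation}

Let $\hat\omega_t=e^{-t}\omega_0+(1-e^{-t})\chi$ and $\varphi_t=\int_0^te^{\tau-t}\log(\omega_\tau^n/\Omega)\,d\tau$. Then \eqref{eq:NCRF} gives
\begin{equation}\label{eq:MA}
\omega_t=\hat\omega_t+\ddbar\varphi_t,\qquad \omega_t^n=e^{\varphi_t+\dot\varphi_t}\Omega,\qquad\varphi_0=0.
\end{equation}
By Theorem \ref{thm:gill}, on $X\setminus E$ we have $\varphi_t\to\varphi_\infty:=\log(\omega_\infty^n/\Omega)$ and $\omega_\infty=\chi+\ddbar\varphi_\infty$. We put $\hat\omega_\infty=\chi$, so that $\hat\omega_t\ge\frac12\chi$ for all $t\in[1,\infty]$. Statements for $t=\infty$ are understood on $X\setminus E$.

\subsection{The local K\"ahler hypothesis}
The hypothesis on $\omega_0$ is used only through the next lemma.

\begin{lemma}\label{lem:torsion}
There are a constant $\kappa>0$ and vector fields $\Theta_t$ such that, on $X\times[0,\infty)$,
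\[
2\Delta_{\omega_t}=\Delta_{g_t}+\langle\Theta_t,\nabla\,\cdot\,\rangle,\qquad |\Theta_t|\le\kappa,\qquad \partial_tg_t+\Ric(g_t)\ge-2\kappa g_t.
\]
Here $\Ric(g_t)$ is the Riemannian Ricci tensor.
\end{lemma}

\begin{proof}
The operators $2\Delta_{\omega_t}$ and $\Delta_{g_t}$ have the same principal part and annihilate constants. Their difference is therefore a vector field $\Theta_t$, determined by $g_t$ and its first derivatives. Since $d\omega_t=e^{-t}d\omega_0$, the metric $\omega_t$ is K\"ahler on $U$. There $\Theta_t=0$ and $\partial_tg_t+\Ric(g_t)=-g_t$. On the compact set $X\setminus U$, both tensors are uniformly bounded by Theorem \ref{thm:gill} and \eqref{eq:NCRF}.
\end{proof}

\section{Barriers for the Laplacians along the flow}\label{sec:barrier}

We first produce bounded subsolutions of the Monge-Amp\`ere equation in the class of $\chi$. Much more is known on K\"ahler manifolds \cite{EGZ09,Zha06}. For our purpose it is enough to push the measure forward to $\PP^n$ and use, as in \cite{ST12}, the higher integrability of its density.

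\begin{lemma}\label{lem:sub}
Let $p>1$. There is $C=C(p)$ with the following property. For every $0\le f\in C_c^\infty(M)$ with $\int f^p\,\Omega\le1$, there is $u\in C^\infty(X)$ such that
\[
|u|\le C,\qquad\chi+\ddbar u\ge0,\qquad(\chi+\ddbar u)^n\ge C^{-1}f\,\Omega.
\]
\end{lemma}

\begin{proof}
Define $G(y)=\sum_{F(x)=y}f(x)/\mathcal J(x)$ for $P(y)\neq0$, and extend it by zero to a smooth function on $\PP^n$. Let $k$ be the number of sheets of $F|_M$. Fix $r\in(1,p)$ so close to $1$ that $\mathcal J^{-(r-1)p/(p-r)}$ is integrable. Changing variables and applying H\"older's inequality,
\[
\int_{\PP^n}G^r\beta^n\le k^{r-1}\int_Mf^r\mathcal J^{1-r}\,\Omega\le C.
\]
Thus the number $a=\int\beta^n\big/\int(1+G)\beta^n$ lies in $[C^{-1},1]$. Apply Theorem \ref{thm:YK} to the density $a(1+G)$, and put $u=w\circ F$. Then
\[
(\chi+\ddbar u)^n=a(1+G\circ F)\,\mathcal J\,\Omega\ge af\,\Omega.\qedhere
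\]
\end{proof}

The following bounds are known. We include the maximum principle arguments, which are those of \cite{Tsu88,TZ06,Gill13} combined with Lemma \ref{lem:sub}.

\begin{lemma}\label{lem:phi}
For $t\in[1,\infty]$ we have $|\varphi_t|\le C$ and $\omega_t^n\le C\Omega$.
\end{lemma}

\begin{proof}
It suffices to treat finite $t$. At a maximum of $\varphi$ on $X\times[0,T]$ with $t>0$, we have $\dot\varphi\ge0$ and $\omega_t^n\le\hat\omega_t^n\le C\Omega$. Hence $\varphi\le C$ by \eqref{eq:MA}. Differentiating \eqref{eq:MA} gives
\[
(\partial_t-\Delta_{\omega_t})\big((e^t-1)\dot\varphi-\varphi-nt\big)=-\tr_{\omega_t}\omega_0\le0.
\]
So $(e^t-1)\dot\varphi\le C+nt$, and $\omega_t^n\le C\Omega$ for $t\ge1$.

For the lower bound, fix $T>1$ and $0<\delta\le\frac14$, and let $C_0$ be the constant of Lemma \ref{lem:sub} for $p=2$. By \eqref{eq:psi} there is a compact set $A\subset M$ such that, for every smooth $u$ with $|u|\le C_0$, the function
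\[
Q=\varphi-\tfrac14u-\delta\psi
\]
attains its minimum over $M\times[1,T]$ in $A\times[1,T]$. Put $c_0=(\int\Omega)^{-1/2}$. Choose $f\in C_c^\infty(M)$ with $0\le f\le c_0$ and $f=c_0$ on $A$, and take $u$ from Lemma \ref{lem:sub}. If the minimum occurs at a time $t>1$, then at that point $\dot\varphi\le0$ and
\[
\omega_t\ge\tfrac12\chi+\tfrac14\ddbar u-\delta\chi\ge\tfrac14(\chi+\ddbar u).
\]
It follows that $e^\varphi\ge\omega_t^n/\Omega\ge4^{-n}c_0/C_0$ there. If the minimum occurs at $t=1$, we use that $\varphi_1$ is bounded. In both cases, since $\psi\le0$, we get $Q\ge-C$ with $C$ independent of $T$ and $\delta$. Thus $\varphi\ge\delta\psi-C$ on $M\times[1,T]$, and we let $\delta\to0$.
\end{proof}

\begin{proposition}\label{prop:barrier}
Let $q>n$. There is $C=C(q)$ with the following property. For every $t\in[1,\infty]$ and every $0\le f\in C_c^\infty(M)$ with $\int f^q\omega_t^n\le1$, there is a smooth function $v$ such that
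\[
|v|\le C,\qquad\Delta_{\omega_t}v\ge f-C.
\]
It is defined on $X$ if $t<\infty$, and on $X\setminus E$ if $t=\infty$.
\end{proposition}

\begin{proof}
Put $p=q/n$ and $f_1=f^n\omega_t^n/\Omega$. By Lemma \ref{lem:phi},
\[
\int f_1^p\,\Omega=\int f^q\,(\omega_t^n/\Omega)^{p-1}\omega_t^n\le C.
\]
Lemma \ref{lem:sub}, applied to a fixed multiple of $f_1$, gives $u$ with $|u|\le C$, $\chi+\ddbar u\ge0$ and $(\chi+\ddbar u)^n\ge cf^n\omega_t^n$. The function $v_1=\frac12u-\varphi_t$ is uniformly bounded by Lemma \ref{lem:phi}. By the arithmetic-geometric mean inequality,
\[
n+\Delta_{\omega_t}v_1=\tr_{\omega_t}\big(\hat\omega_t+\tfrac12\ddbar u\big)\ge\tfrac12\tr_{\omega_t}(\chi+\ddbar u)\ge\tfrac n2c^{1/n}f.
\]
A fixed multiple of $v_1$ has the required properties.
\end{proof}

\section{Sobolev, volume and diameter estimates}\label{sec:diam}

\begin{proposition}\label{prop:sobolev}
Let $q>n$. For all $t\in[1,\infty)$ and all Lipschitz functions $\eta$ on $X$,
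\begin{equation}\label{eq:sobolev}
\Big(\int_X|\eta|^{\frac{2q}{q-1}}\omega_t^n\Big)^{1-\frac1q}\le C\int_X\big(|\nabla\eta|^2+\eta^2\big)\,\omega_t^n.
\end{equation}
\end{proposition}

\begin{proof}
Let $f$ and $v$ be as in Proposition \ref{prop:barrier}. The form $\omega_t^n$ is a constant multiple of the Riemannian volume form. Using Lemma \ref{lem:torsion} and integrating by parts,
\begin{align*}
2\int_X\eta^2e^v(f-C)\,\omega_t^n
&\le\int_X\eta^2e^v\big(\Delta_{g_t}v+\langle\Theta_t,\nabla v\rangle\big)\,\omega_t^n\\
&=\int_Xe^v\big(\langle\eta\Theta_t-2\nabla\eta,\eta\nabla v\rangle-|\eta\nabla v|^2\big)\,\omega_t^n\\
&\le\frac14\int_Xe^v|\eta\Theta_t-2\nabla\eta|^2\,\omega_t^n.
\end{align*}
Since $v$ and $\Theta_t$ are uniformly bounded,
\[
\int_Xf\eta^2\,\omega_t^n\le C\int_X\big(|\nabla\eta|^2+\eta^2\big)\,\omega_t^n.
\]
As $\Sigma$ is closed and has measure zero, the admissible functions $f$ are dense among the nonnegative functions in the unit ball of $L^q(\omega_t^n)$. Taking the supremum over $f$ gives \eqref{eq:sobolev}.
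\end{proof}

The passage from a Sobolev inequality to volume bounds is classical \cite{Heb99}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $q=\alpha/2$. Fix $t\in[1,\infty)$ and $x\in X$, and write $V(r)=\int_{B_{g_t}(x,r)}\omega_t^n$. Applying \eqref{eq:sobolev} to $\eta=(1-d_t(x,\cdot)/r)_+$ gives
\[
V(r/2)^{1-2/\alpha}\le Cr^{-2}V(r),\qquad0<r\le1.
\]
The number $\mu=\inf_{0<r\le1}r^{-\alpha}V(r)$ is positive, because $g_t$ is smooth and $\alpha>2n$. Inserting $V(r/2)\ge\mu(r/2)^\alpha$ on the left, we find $r^{-\alpha}V(r)\ge c\mu^{1-2/\alpha}$ for all $r\in(0,1]$. Hence $\mu\ge c\mu^{1-2/\alpha}$, which bounds $\mu$ from below independently of $x$ and $t$. That is,
\begin{equation}\label{eq:vol}
\int_{B_{g_t}(x,r)}\omega_t^n\ge cr^\alpha,\qquad x\in X,\quad 0<r\le1,\quad 1\le t<\infty.
\end{equation}

The total volume is bounded by Lemma \ref{lem:phi}. So $(X,g_t)$ contains at most $Cr^{-\alpha}$ disjoint balls of radius $r\le1$. Placing unit balls along a minimizing geodesic bounds the diameter. Gromov's precompactness theorem then applies to the family $(X,d_t)$, $t\ge1$.

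For $s\ge2$ we have $\omega(s)/s=(1+1/s)\,\omega_t$ with $t=\log(1+s)\ge1$. This proves (1) and (3), and also (2) for $s\ge2$. For $0<s\le2$ the metrics $\omega(s)$ are uniformly equivalent to $\omega_0$, so their balls of radius $r\sqrt s$, with $r\le1$, have volume at least $c(r\sqrt s)^{2n}$. Rescaling by $1/s$ gives the remaining case of (2).
\end{proof}

\section{Reduction to a distance estimate}\label{sec:reduction}

Let $d_\infty$ be the length distance of the connected manifold $(X\setminus E,g_\infty)$, and let $\widehat X$ be its metric completion. The set $M$ is dense in $\widehat X$. As in \cite{LTZ26,Sun26a}, everything comes down to one inequality.

\begin{proposition}\label{prop:key}
For all $x,y\in M$ we have $\liminf_{t\to\infty}d_t(x,y)\ge d_\infty(x,y)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:limit}, assuming Proposition \ref{prop:key}]
The $g_t$-length of a fixed curve in $X\setminus E$ converges to its $g_\infty$-length, so $\limsup d_t(x,y)\le d_\infty(x,y)$. Hence $d_t\to d_\infty$ pointwise on $M\times M$.

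Fix $0<\varepsilon\le1$. Since $\omega_t^n\le C\Omega$, we can choose a compact set $A\subset M$ with $\int_{X\setminus A}\omega_t^n<c\varepsilon^\alpha$ for all $t\ge1$, where $c$ is the constant in \eqref{eq:vol}. Then every $g_t$-ball of radius $\varepsilon$ meets $A$. Cover $A$ by finitely many coordinate balls, relatively compact in $M$, whose radial segments have $g_\infty$-length less than $\varepsilon/2$. Let $S$ be the set of their centers. For large $t$ these segments have $g_t$-length less than $\varepsilon$, so $S$ is $2\varepsilon$-dense in $(X,d_t)$.

Letting $t\to\infty$, we get $d_\infty(x,S)\le2\varepsilon$ for all $x\in M$, and hence for all $x\in\widehat X$. Thus $\widehat X$ is totally bounded, and therefore compact. Moreover, for large $t$,
\[
d_{GH}\big((X,d_t),\widehat X\big)\le4\varepsilon+\max_{S\times S}|d_t-d_\infty|.
\]
The last term tends to zero and $\varepsilon$ is arbitrary. Since $1+1/s\to1$, the convergence follows.

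If $X$ is K\"ahler, it is projective, and $E$ is the exceptional locus of $X\to X_{can}$. By Theorem \ref{thm:gill}, $\omega_{KE}$ is also the limit of the normalized K\"ahler-Ricci flow on $X$. Song's theorem \cite[Theorem 1.2 and Corollary 1.3]{Song14} states that the completion of $X\setminus E$ in this limit metric is homeomorphic to $X_{can}$.
\end{proof}

\section{Cutoff functions}\label{sec:cutoff}

In this section gradients refer to $g_\infty$, and $\Delta=\Delta_{\omega_\infty}=\frac12\Delta_{g_\infty}$.

\begin{lemma}\label{lem:cutoff}
For every compact set $A\subset M$ and every $\varepsilon>0$, there are $\xi,b\in C_c^\infty(M)$ such that
\[
0\le\xi\le1,\qquad\xi|_A=1,\qquad0\le b\le\varepsilon,\qquad|\nabla\xi|\le\Delta b+\varepsilon.
\]
\end{lemma}

\begin{proof}
Let $\rho=\psi-\varphi_\infty+\inf\varphi_\infty$. By \eqref{eq:psi} and Lemma \ref{lem:phi}, we have $\rho\le0$ and $\Delta\rho=-n$ on $M$, and $\rho\to-\infty$ along $\Sigma$. Let $C_0$ be the constant of Proposition \ref{prop:barrier} for $q=n+1$, and let $N\ge1$.

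The $\omega_\infty^n$-measure of $\{\rho<-R/2\}$ tends to zero as $R\to\infty$. So for some large $R\ge1$ we have $A\subset\{\rho\ge-R\}$, and there is $0\le f\in C_c^\infty(M)$ with $\int f^q\omega_\infty^n\le1$ and
\[
f\ge C_0(N^2+n+1)\quad\text{on the compact set }\{-5R\le\rho\le-R\}.
\]
Take $v$ from Proposition \ref{prop:barrier} with $t=\infty$, and put $\sigma=\rho/R+v/C_0$. Since $|\sigma-\rho/R|\le1$, we have $\sigma\le1$ on $M$, $\sigma\ge-2$ on $A$, and $\sigma\to-\infty$ along $\Sigma$. For the same reason the set $W=\{-4\le\sigma\le-2\}$ is contained in $\{-5R\le\rho\le-R\}$. From $\Delta\sigma\ge f/C_0-n-1$ we get
\[
\Delta\sigma\ge-n-1\ \text{ on }M,\qquad\Delta\sigma\ge N^2\ \text{ on }W.
\]

Fix two smooth functions $\gamma,\Gamma$ on $\mathbb R$, independent of $N$, as follows. The function $\gamma$ equals $0$ on $(-\infty,-4]$ and $1$ on $[-2,\infty)$, and $0\le\gamma'\le1$. The function $\Gamma$ is convex, vanishes on $(-\infty,-5]$, and has $\Gamma',\Gamma''\ge1$ on $[-4,-2]$. Set
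\[
\xi=\gamma(\sigma),\qquad b=N^{-1}\Gamma(\sigma).
\]
Both have compact support in $M$, and $\xi=1$ on $A$. Also $0\le b\le\Gamma(1)/N$ and
\[
N\Delta b=\Gamma'(\sigma)\Delta\sigma+\tfrac12\Gamma''(\sigma)|\nabla\sigma|^2.
\]
On $W$ this gives
\[
\Delta b\ge N+\frac{|\nabla\sigma|^2}{2N}\ge|\nabla\sigma|\ge|\nabla\xi|.
\]
Outside $W$ we have $\nabla\xi=0$ and $\Delta b\ge-(n+1)\Gamma'(1)/N$. It remains to take $N$ large.
\end{proof}

\section{Proof of the distance estimate}\label{sec:end}

\begin{proof}[Proof of Proposition \ref{prop:key}]
We may assume $x\ne y$. Fix $0<L<d_\infty(x,y)$. There is $h\in C^\infty(X\setminus E)$ with
\[
0\le h\le L,\qquad|\nabla h|_{g_\infty}\le1,\qquad h=0\text{ near }x,\qquad h=L\text{ near }y.
\]
Indeed, for small $\delta>0$ the function $\min\{L,(1-\delta)(d_\infty(x,\cdot)-\delta)_+\}$ is $(1-\delta)$-Lipschitz and has the other three properties. The standard smoothing by mollification and a locally finite partition of unity \cite{GW79} preserves those properties and increases the Lipschitz constant by less than $\delta$.

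For $z\in\{x,y\}$, choose $\zeta_z\in C_c^\infty(M)$ with $0\le\zeta_z\le1$ and $\zeta_z(z)=1$, supported where $h=h(z)$. Let $A$ be the union of the two supports. By Theorem \ref{thm:gill}, $|\Delta_{g_t}\zeta_z|\le C_1$ for a constant $C_1$ independent of $t$. These choices remain fixed.

\medskip
\noindent\textbf{Step 1. A damped heat equation.}
Let $\lambda>\kappa$, with $\kappa$ from Lemma \ref{lem:torsion}, and put $\varepsilon=\lambda^{-2}$. Apply Lemma \ref{lem:cutoff} with $\varepsilon/L$ in place of $\varepsilon$, and rename $Lb$ as $b$. Then $0\le b\le\varepsilon$, and the function $h_\lambda=\xi h\in C_c^\infty(M)$ satisfies
\[
|\nabla h_\lambda|_{g_\infty}\le1+L|\nabla\xi|_{g_\infty}\le1+\varepsilon+\tfrac12\Delta_{g_\infty}b.
\]
Extend $h_\lambda$ and $b$ by zero to $X$. The metrics $g_t$ converge smoothly on their supports, so there is $t_0$ such that
\begin{equation}\label{eq:source}
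|\nabla h_\lambda|_{g_t}\le1+2\varepsilon+\tfrac12\Delta_{g_t}b\qquad\text{on }X\times[t_0,\infty).
\end{equation}
Write $\Box=\partial_t-\frac12\Delta_{g_t}$, and let $H$ be the smooth solution on $X\times[t_0,\infty)$ of the linear equation
\[
\Box H=\lambda(h_\lambda-H),\qquad H(\cdot,t_0)=0.
\]

\medskip
\noindent\textbf{Step 2. The gradient of $H$.}
From now on, gradients refer to $g_t$. Bochner's formula reads
\[
\Box|\nabla H|^2=-\big(\partial_tg_t+\Ric(g_t)\big)(\nabla H,\nabla H)-|\nabla^2H|^2+2\langle\nabla\Box H,\nabla H\rangle.
\]
Where $\nabla H\ne0$, the left side equals $2|\nabla H|\,\Box|\nabla H|-\big|\nabla|\nabla H|\big|^2$, and $\big|\nabla|\nabla H|\big|\le|\nabla^2H|$. At such points Lemma \ref{lem:torsion} therefore gives
\[
\Box|\nabla H|\le(\kappa-\lambda)|\nabla H|+\lambda|\nabla h_\lambda|.
\]
Since $\Box b=-\frac12\Delta_{g_t}b$, it follows from \eqref{eq:source} that
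\[
\Box\big(|\nabla H|+\lambda b\big)\le(\kappa-\lambda)|\nabla H|+\lambda(1+2\varepsilon).
\]
Consider a maximum point of $|\nabla H|+\lambda b$ on $X\times[t_0,T]$. Either $\nabla H=0$ there, which includes the case $t=t_0$, or the left side above is nonnegative there. In both cases $|\nabla H|\le\lambda(1+2\varepsilon)/(\lambda-\kappa)$ at that point. As $0\le\lambda b\le\lambda^{-1}$ and $T$ is arbitrary,
\begin{equation}\label{eq:grad}
|\nabla H|\le\Lambda:=\frac{\lambda+2\lambda^{-1}}{\lambda-\kappa}+\frac1\lambda\qquad\text{on }X\times[t_0,\infty).
\end{equation}

\medskip
\noindent\textbf{Step 3. The values of $H$ at $x$ and $y$.}
Let $z\in\{x,y\}$. The function $h_\lambda$ takes values in $[0,L]$ and equals $h(z)$ on the support of $\zeta_z$. Hence $|h_\lambda-h(z)|\le L(1-\zeta_z)$ on $X$. The function
\[
w=L\big(1-\zeta_z+C_1\lambda^{-1}+e^{-\lambda(t-t_0)}\big)
\]
satisfies $w\ge L\ge|H-h(z)|$ at $t=t_0$, and
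\[
(\Box+\lambda)w\ge\lambda L(1-\zeta_z)\ge\lambda|h_\lambda-h(z)|=\big|(\Box+\lambda)(H-h(z))\big|.
\]
By the maximum principle, $|H-h(z)|\le w$. Evaluating at $z=x$ and $z=y$ and using \eqref{eq:grad},
\[
\Lambda\,d_t(x,y)\ge H(y,t)-H(x,t)\ge L\big(1-2C_1\lambda^{-1}-2e^{-\lambda(t-t_0)}\big).
\]
Thus $\liminf_{t\to\infty}d_t(x,y)\ge L(1-2C_1\lambda^{-1})/\Lambda$. The constant $C_1$ does not depend on $\lambda$, and $\Lambda\to1$ as $\lambda\to\infty$. Letting $\lambda\to\infty$ and then $L\to d_\infty(x,y)$ proves the proposition, and with it Theorem \ref{thm:limit}.
\end{proof}

\end{document}
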